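\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\iss}{iss}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Local quivers without the slice theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Adriaenssens and Le Bruyn that local quivers describe
moduli spaces of $\theta$-semistable quiver representations in the \'etale topology. One
determinant takes the place of both universal localization and Luna's slice theorem. It also
yields their criterion for the existence of $\theta$-stable representations.
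\end{abstract}

\maketitle

\section{Introduction.}

To a finite quiver $Q$, a dimension vector $\alpha$ and an integral weight $\theta$, A.~King
\cite{King} attaches a complex variety $M^{ss}_{\alpha}(Q,\theta)$ which classifies the
$\alpha$-dimensional direct sums of $\theta$-stable representations. For $\theta=0$ it is the
affine quotient $\iss_{\alpha}Q=\rep_{\alpha}Q\git GL(\alpha)$, which classifies semisimple
representations. J.~Adriaenssens and L.~Le~Bruyn \cite{AL} showed that the origins of these
affine quotients provide local models for all points of all the moduli spaces. It is easy to
write down a family transversal to a given orbit. The difficulty is to control the isomorphisms
between the members of that family.

The Kronecker quiver with two arrows shows how this can be done. Let $\theta=(-1,1)$ and
$\alpha=(l,l)$, fix distinct numbers $\lambda_1,\dots,\lambda_l$, and deform
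$V=(1,\diag(\lambda_i))$ to
\[
V+x=(1,\diag(\lambda_i+x_i)),\qquad x\in\C^l .
\]
The moduli space only records the polynomial $\prod_i(t-\lambda_i-x_i)$, so the family maps to
it with degree $l!$. A morphism from $V+x$ to $V+y$ is a matrix $u$ with
$(\lambda_i+y_i-\lambda_j-x_j)u_{ij}=0$. Hence, as soon as
\[
D(x,y)=\prod_{i\neq j}\frac{\lambda_i+y_i-\lambda_j-x_j}{\lambda_i-\lambda_j}
\]
is non-zero, $u$ is diagonal. It is then just a morphism from $x$ to $y$, viewed as
representations of the quiver made of $l$ disjoint loops. The condition $D(x,x)\neq0$ removes
the ramification, and $D(0,x)\neq0$ removes the other $l!-1$ points with the same image as $0$.
We will see that such a polynomial $D$ always exists.

Let $Q$ now be arbitrary, oriented cycles being allowed, and let
$\xi\in M^{ss}_{\alpha}(Q,\theta)$ be the class of
\[
V=W_1^{\oplus m_1}\oplus\dots\oplus W_l^{\oplus m_l},
\]
where the $W_i$ are pairwise non-isomorphic and $\theta$-stable, with dimension vectors
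$\beta_i$. Write $\chi_Q$ for the Euler form. The \emph{local quiver} $Q'$ has vertices
$w_1,\dots,w_l$ and $\delta_{ij}-\chi_Q(\beta_i,\beta_j)$ arrows $w_i\to w_j$. Put
$\alpha'=(m_1,\dots,m_l)$ and let $\overline{0}\in\iss_{\alpha'}Q'$ be the class of the
representation in which every arrow is zero.

\begin{theorem}[{\cite[Theorems 1.1 and 4.1]{AL}}]\label{main}
Some affine open neighborhood of $\overline{0}$ in $\iss_{\alpha'}Q'$ admits an \'etale
morphism onto an affine open neighborhood of $\xi$ in $M^{ss}_{\alpha}(Q,\theta)$ which takes
$\overline{0}$ to $\xi$.
\end{theorem}

The case $\theta=0$ is due to Le~Bruyn and Procesi \cite{LP}. The proof in \cite{AL} passes,
by way of determinantal semi-invariants, to a universal localization of the path algebra, and
then invokes Luna's slice theorem \cite{Luna}. The first step can be skipped, since Luna's
theorem applies on the non-vanishing locus of any semi-invariant, see for instance
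\cite[\S2]{Shmelkin}. In the shortest version known to us one chooses a linear slice and quotes
Luna's fundamental lemma, as W.~Crawley-Boevey does in \cite[\S4]{CB}. The whole difficulty then
lies in that lemma. Luna proves it by a reduction to normal varieties and an equivariant form of
Zariski's main theorem. F.~Knop \cite{Knop} completes along the closed orbit and compares two
adic topologies, and J.~Alper \cite{Alper} gives a proof with stacks.

None of this is needed below. The proof of Theorem~\ref{main} fills sections 3 and 4 and has two
steps. First, the equation for a morphism between two representations is linear, and one of its
minors is the polynomial $D(x,y)$. Second, $D$ is invariant in each variable \emph{separately},
which forces it to equal $1$ over $\xi$, and invariant functions then descend from the slice.
Apart from King's construction we use only the textbook facts listed in section 2. The same
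determinant gives the companion result.

\begin{theorem}[{\cite[Theorem 1.2]{AL}}]\label{stable}
$Q$ has a $\theta$-stable representation of dimension vector $\alpha$ exactly when $Q'$ has a
simple representation of dimension vector $\alpha'$.
\end{theorem}

Several ingredients are borrowed. Lemma~\ref{slice} is the usual computation of the normal space
\cite{LP,AL}, with the slice chosen to be a bimodule as in \cite{CB}. The use of the linear
equation to show that nearby points of a slice are conjugate only under the stabilizer comes from
gauge theory: see \cite[\S6]{AHS} and, for polystable bundles, \cite{BS}, which also contains an
analytic counterpart of Theorem~\ref{simples}. Infinitesimal neighborhoods are used in
\cite{Knop}; we thicken the entire fiber over $\xi$ instead of the closed orbit, so that there is
only one filtration. What we have not found in the literature is the replacement of ``nearby'' by
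the invariant condition $D(x,y)\neq0$, and the resulting proof that the map of quotients is
\'etale.

\section{Moduli spaces and quotients.}

This section fixes notation and states the results we quote. We work over $\C$, in the Zariski
topology. An arrow $a$ runs from $s(a)$ to $t(a)$, and
\[
\chi_Q(\beta,\gamma)=\sum_v\beta_v\gamma_v-\sum_a\beta_{s(a)}\gamma_{t(a)} .
\]
The space $R=\rep_{\alpha}Q=\bigoplus_aM_{\alpha_{t(a)}\times\alpha_{s(a)}}(\C)$ is a bimodule
over the algebra $\g=\prod_vM_{\alpha_v}(\C)$ by $(uXu')_a=u_{t(a)}X_au'_{s(a)}$. For $X,Y\in R$,
a morphism $X\to Y$ is an element $u\in\g$ with $Yu=uX$. The unit group $G=GL(\alpha)$ of $\g$
acts by $g.X=gXg^{-1}$.

For a representation $X$ put $\theta(X)=\sum_v\theta_v\dim X(v)$. One calls $X$
$\theta$-semistable when $\theta$ vanishes on $X$ and is non-negative on its subrepresentations,
and $\theta$-stable when moreover $X\neq0$ and $\theta$ is positive on the proper non-zero ones.
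A polynomial $\sigma$ on $R$ is a semi-invariant of weight $n\theta$ if
$\sigma(g.X)=\prod_v\det(g_v)^{n\theta_v}\sigma(X)$. The moduli space is the projective spectrum
of the algebra spanned by these for $n\geq0$.

\medskip\noindent
{\bf (A) King's construction} \cite[\S\S2--3]{King}. The $\theta$-semistable representations form
an abelian category whose simple objects are the $\theta$-stable ones; in particular
$\dim\Hom_Q(W_i,W_j)=\delta_{ij}$. Stability is an open condition. The quotient map $\pi$ from
the semistable locus to $M^{ss}_{\alpha}(Q,\theta)$ identifies two points precisely when they
have the same $\theta$-stable composition factors. There is a semi-invariant $\sigma$ of weight
$n\theta$, $n\geq1$, with $\sigma(V)\neq0$. We fix one and put
\[
U=\{X\in R\mid\sigma(X)\neq0\}.
\]
Then $U\git G=\Spec\C[U]^G$ is an open neighborhood of $\xi$ with inverse image $U$, and the
orbit of $V$ is closed in $U$.

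\medskip\noindent
{\bf (B) Affine quotients} \cite[Ch.~1, \S2]{GIT}. Let a reductive group $K$ act on an affine
variety with coordinate ring $A$. Then $(A/IA)^K=A^K/I$ for every ideal $I$ of $A^K$. The
quotient map takes disjoint closed $K$-stable subsets to disjoint closed subsets. Hence a
$K$-stable open set which contains a closed orbit also contains the inverse image of a
neighborhood of the corresponding point of the quotient.

\medskip\noindent
{\bf (C) Smooth and \'etale maps.} A morphism of smooth varieties with surjective differentials
is smooth, hence flat and open \cite[Prop.~III.10.4, Ex.~III.9.1]{Hartshorne}. A morphism of
varieties which induces an isomorphism of completed local rings at a closed point is \'etale on a
neighborhood of that point \cite[17.6.3]{EGA}.

\medskip\noindent
{\bf (D) Descent of functions} \cite[I.2.18]{Milne}. If $A\to A'$ is faithfully flat, then $A$ is
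the equalizer of the two maps $A'\to A'\otimes_AA'$. In other words, let $p:Y\to Z$ be a flat
surjective morphism of affine $\C$-schemes. Then $p^*$ identifies the functions on $Z$ with those
functions on $Y$ which, for every commutative $\C$-algebra $\Lambda$, are constant on the fibers
of $Y(\Lambda)\to Z(\Lambda)$.

\section{The determinant.}

This section consists of linear algebra. We place $\rep_{\alpha'}Q'$ inside $R$ and compare
morphisms for the two quivers. Define $d:\g\to R$ by $d(u)=Vu-uV$. Its kernel $E$ is the
endomorphism algebra of $V$, and the unit group $H$ of $E$ is the stabilizer of $V$.

\begin{lemma}\label{slice}
We have $E\simeq\prod_iM_{m_i}(\C)$, so that $H\simeq GL(\alpha')$. Moreover $R=d(\g)\oplus N$
for an $E$-sub-bimodule $N$ isomorphic to $\rep_{\alpha'}Q'$.
\end{lemma}

\begin{proof}
Write $V=\bigoplus_iW_i\otimes\C^{m_i}$. Then $d$ is the direct sum over all $i,j$ of the maps
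\[
d_{ij}:\bigoplus_v\Hom\bigl(W_i(v),W_j(v)\bigr)\longrightarrow
\bigoplus_a\Hom\bigl(W_i(s(a)),W_j(t(a))\bigr),
\]
$d_{ij}(u)=W_ju-uW_i$, each tensored with the identity of $M_{m_j\times m_i}(\C)$. The kernel of
$d_{ij}$ is $\Hom_Q(W_i,W_j)$, so $E$ consists of the elements
$e=\bigoplus_i1_{W_i}\otimes e_i$ with $e_i\in M_{m_i}(\C)$. By a dimension count, the image of
$d_{ij}$ has codimension $\delta_{ij}-\chi_Q(\beta_i,\beta_j)$. Choose a basis $\{n_b\}$ of a
complement, indexed by the arrows $b:w_i\to w_j$ of $Q'$. Let $N$ consist of the sums
$x=\sum_bn_b\otimes x_b$ over all arrows of $Q'$, where $(x_b)\in\rep_{\alpha'}Q'$. It is a
complement to $d(\g)$, and $exe'=\sum_bn_b\otimes e_{t(b)}x_be'_{s(b)}$ for $e,e'\in E$.
\end{proof}

From now on $x\in N$ is regarded as a representation of $Q'$, and $V+x$ as a representation of
$Q$. For $x,y\in N$ and $e\in E$ we have
\begin{equation}\label{onE}
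(V+y)e-e(V+x)=ye-ex\in N .
\end{equation}
Therefore the formula
\[
L_{x,y}:\g/E\longrightarrow R/N,\qquad u\longmapsto(V+y)u-u(V+x)
\]
defines a linear map. As $L_{0,0}$ is induced by $d$, it is bijective, and we obtain a polynomial
on $N\times N$
\[
D(x,y)=\det\bigl(L_{0,0}^{-1}L_{x,y}\bigr),\qquad D(0,0)=1 .
\]

\begin{lemma}\label{det}
The polynomial $D$ has the following properties.
\begin{enumerate}
\item $D(h.x,h'.y)=D(x,y)$ for all $h,h'\in H$.
\item Let $\Lambda$ be a commutative $\C$-algebra and let $x,y\in N\otimes\Lambda$ with $D(x,y)$
invertible. Then $u\in\g\otimes\Lambda$ satisfies $(V+y)u=u(V+x)$ if and only if
$u\in E\otimes\Lambda$ and $yu=ux$. In particular, $V+x$ and $V+y$ are conjugate under
$G(\Lambda)$ if and only if $x$ and $y$ are conjugate under $H(\Lambda)$.
\item The map $\mu:G\times N\to R$, $\mu(g,x)=g.(V+x)$, has surjective differential wherever
$D(x,x)\neq0$.
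\end{enumerate}
\end{lemma}

\begin{proof}
(1) The rule $\tau(z)=h'zh^{-1}$ defines automorphisms of $\g/E$ and of $R/N$. Since $h$ and $h'$
commute with $V$, we have $L_{h.x,h'.y}=\tau L_{x,y}\tau^{-1}$, and in particular
$L_{0,0}=\tau L_{0,0}\tau^{-1}$. So $L_{0,0}^{-1}L_{h.x,h'.y}$ is conjugate to
$L_{0,0}^{-1}L_{x,y}$.

(2) The map $L_{x,y}$ is invertible over $\Lambda$, so every solution of $(V+y)u=u(V+x)$ lies in
$E\otimes\Lambda$. Now use \eqref{onE}. For the last statement, note that the block diagonal
element $\bigoplus_i1_{W_i}\otimes e_i$ is invertible exactly when every $e_i$ is.

(3) By equivariance take $g=1$. The differential is $(u,z)\mapsto u(V+x)-(V+x)u+z$. Its image
contains $N$, and maps onto $R/N$ because $L_{x,x}$ is surjective.
\end{proof}

\section{The local quiver.}

We can now write down the \'etale map. The weight of $\sigma$ is trivial on $H$, because $H$
fixes $V$ and $\sigma(V)\neq0$. Together with Lemma~\ref{det}(1), this shows that
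\[
S=\{x\in N\mid\sigma(V+x)\,D(x,x)\,D(0,x)\neq0\}
\]
is the non-vanishing locus of an $H$-invariant polynomial. It contains $0$, so $S\git H$ is an
affine open neighborhood of $\overline{0}$ in $\iss_{\alpha'}Q'$. The $H$-equivariant map
$x\mapsto V+x$ from $S$ to $U$ induces
\[
\phi:S\git H\longrightarrow U\git G\subset M^{ss}_{\alpha}(Q,\theta),\qquad
\phi(\overline{0})=\xi .
\]

\begin{theorem}\label{etale}
The only point over $\xi$ is $\overline{0}$, and $\phi$ is \'etale there.
\end{theorem}

\begin{proof}
By Lemma~\ref{det}(3) and (C), the map $\mu:G\times S\to U$ is flat and open. If
$\Omega\subset S$ is any open neighborhood of $0$, then $\mu(G\times\Omega)$ is a $G$-stable open
set containing the closed orbit of $V$. So (B) gives
\begin{equation}\label{cover}
\pi^{-1}(\xi)\subset\mu(G\times\Omega).
\end{equation}

Let $F=\{y\in S\mid\pi(V+y)=\xi\}$. We claim that $0\in\overline{H.y}$ for all $y\in F$.
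Otherwise, since $D(0,y)\neq0$, the set
\[
\Omega=\{x\in S\mid D(x,y)\neq0\}\setminus\overline{H.y}
\]
is an open neighborhood of $0$. By \eqref{cover} it contains an $x$ with $V+x\simeq V+y$. Then
$x\in H.y$ by Lemma~\ref{det}(2), a contradiction. The claim and Lemma~\ref{det}(1) imply
\begin{equation}\label{one}
D(x,y)=D(0,0)=1\qquad\text{for all }x,y\in F .
\end{equation}

Put $A=\C[U]$ and $B=\C[S]$, let $\m\subset A^G$ be the ideal of $\xi$, and for $r\geq1$ let
\[
U_r=\Spec A/\m^rA,\qquad S_r=\Spec B/\m^rB .
\]
Their sets of closed points are $\pi^{-1}(\xi)$ and $F$. As $\m$ consists of $G$-invariants, the
base change of $\mu$ to $U_r$ is a map
\[
\mu_r:G\times S_r\longrightarrow U_r .
\]
It is flat, and it is surjective by \eqref{cover}. It is also equivariant when $G$ acts on
$G\times S_r$ by left translation, and the invariant functions for this action are the functions
on $S_r$. Hence, by (D), pulling back along $x\mapsto V+x$ identifies $(A/\m^rA)^G$ with the ring
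of those $f\in B/\m^rB$ which satisfy, for all $\Lambda$ and all $x,y\in S_r(\Lambda)$,
\[
f(x)=f(y)\quad\text{whenever $V+x$ and $V+y$ are conjugate under $G(\Lambda)$.}
\]
By \eqref{one}, $D$ vanishes at no closed point of $S_r\times S_r$, so it is a unit on this
scheme. Thus Lemma~\ref{det}(2) applies to all such $x,y$, and the displayed condition says
precisely that $f$ is $H$-invariant. Using (B) on both sides, we conclude that $\phi^*$ induces
isomorphisms
\[
A^G/\m^r=(A/\m^rA)^G\xrightarrow{\ \sim\ }(B/\m^rB)^H=B^H/\m^rB^H\qquad(r\geq1).
\]
The case $r=1$ shows that $\m B^H$ is the maximal ideal of $\overline{0}$, which is the first
assertion. Passing to the limit over $r$, we see that $\phi$ induces an isomorphism of completed
local rings at $\overline{0}$. By (C) it is \'etale there.
\end{proof}

To obtain Theorem~\ref{main}, restrict $\phi$ to an affine open neighborhood $Y$ of
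$\overline{0}$ on which it is \'etale. The open set $\phi(Y)$ contains a principal open
neighborhood of $\xi$ in $U\git G$, whose inverse image in $Y$ is again affine.

\section{$\theta$-stable representations.}

In this last section we match stable representations of $Q$ with simple representations of $Q'$,
point by point, and deduce Theorem~\ref{stable}.

\begin{theorem}\label{simples}
There is an open neighborhood $S'\subset S$ of $0$ such that, for $y\in S'$, the representation
$V+y$ is $\theta$-stable if and only if $y$ is simple.
\end{theorem}

\begin{proof}
If subspaces $T_i\subset\C^{m_i}$ form a proper non-zero subrepresentation of $y$, then
$\bigoplus_iW_i\otimes T_i$ underlies a proper non-zero subrepresentation of $V+y$ on which
$\theta$ vanishes. So one implication holds for every $y$.

For the other, let $G$ act on $U\times S$ through the first factor and consider
\[
\Gamma=\{(g.(V+x),y)\mid g\in G,\ x,y\in S,\ D(x,y)\neq0\}.
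\]
This set is open, being the image of an open set under the smooth map $\mu\times\mathrm{id}_S$.
It is $G$-stable and contains the closed orbit of $(V,0)$. By (B), it contains the inverse image
of an open neighborhood $O$ of $(\xi,0)$ in $(U\git G)\times S$. Put
\[
S'=\{y\in S\mid(\pi(V+y),y)\in O\}.
\]

Let $y\in S'$ be simple. Choose a $\theta$-stable subrepresentation $W$ of the
$\theta$-semistable representation $V+y$, and a point $X\in R$ isomorphic to $W\oplus(V+y)/W$. By
(A) we have $\pi(X)=\pi(V+y)$, whence $(X,y)\in\Gamma$. That is, $X\simeq V+x$ for some $x$ with
$D(x,y)\neq0$. Projection onto $W$ now gives a morphism $u:V+x\to V+y$ with image $W$. By
Lemma~\ref{det}(2), $u=\bigoplus_i1_{W_i}\otimes e_i$ for a non-zero morphism $(e_i):x\to y$.
Since $y$ is simple, the $e_i$ are surjective, and then so is $u$. Thus $V+y=W$ is
$\theta$-stable.
\end{proof}

Theorem~\ref{stable} follows. Indeed, the $\theta$-stable points of $R$ and the simple (that is,
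$0$-stable) points of $N$ form open subsets of irreducible varieties. If the first subset is
non-empty, it meets the non-empty open set $\mu(G\times S')$, and Theorem~\ref{simples} gives a
simple point of $N$. If the second is non-empty, it meets $S'$, and Theorem~\ref{simples} gives a
$\theta$-stable point of $R$.

\end{document}
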